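\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\Eis}{\mathcal E}
\newcommand{\KK}{\mathbf K}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\re}{Re}

\title[Residues of the Heisenberg Eisenstein Series on $Spin_8$]{A Short Computation of the Residues of the Heisenberg Eisenstein Series on Quasi-Split Forms of $Spin_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

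\begin{abstract}
Segal described the residues, in the right half-plane, of the degenerate Eisenstein series induced from the Heisenberg parabolic subgroup of a quasi-split form of $Spin_8$. We give a short proof of his description, for square-integrable and non-square-integrable residues alike, without machine computation. The parity conditions in the answer come from the functional equation of a regularized Borel Eisenstein series. One of them, for the split group, turns out to need correction.
\end{abstract}

\maketitle

\section{Introduction}

The twisted standard $L$-function of a cuspidal representation of $G_2$ has an integral representation whose kernel is a degenerate Eisenstein series $\Eis_E(\chi,f,s)$ on a quasi-split form of $Spin_8$ \cite{GS15,Se17}. Here $E$ is an \'etale cubic algebra and $\chi$ is a Hecke character of finite order. Segal located the poles of this series for $\re s>0$ in \cite{Se18}, and described its residues in \cite{Se19}. His proof follows the cancellations in the constant term case by case and uses the ATLAS software at Archimedean places. It treats the three non-square-integrable residues by separate arguments.

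We reprove both main theorems of \cite{Se19}. They are Theorems \ref{thm:L2} and \ref{thm:nonL2} below. One case cannot be proved as stated in the arXiv version of \cite{Se19}, which is the version we compare with. For split $E$ and quadratic $\chi$, the parity condition given there admits representations that do not occur. We prove the correct condition; see Remark \ref{rem:correction}.

The proof rests on one observation. After multiplication by an explicit scalar, the Borel Eisenstein series is holomorphic in all its variables at the relevant dominant point. Its value there can therefore be computed along any line.
\begin{itemize}
\item Along one line the value is the residue of $\Eis_E$.
\item When that residue is not square-integrable, a second line identifies it with a value of another Eisenstein series.
\item The value is invariant under the stabilizer of the point, and this invariance is the parity condition.
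\end{itemize}
Only the case where $E$ is a field and $s=\half$ needs a direct computation, and there the constant term has six terms.

For spherical vectors this regularization is well known. Its holomorphy goes back to Jacquet \cite{Ja}. It is restricted to different lines to prove Siegel--Weil identities in \cite{GS19,Se19,HS}. Hegde uses it, for split groups, to find poles by counting roots \cite{He24} and to prove square-integrability \cite{He26}. We apply it to all $\KK$-finite vectors and to ramified characters, so that it determines the whole residual representation. The resulting parity conditions are of the kind found for $SL_2$ in \cite{LL}.

Three local ideas are taken from \cite{Se19}: labelling quotients by an $R$-group, passing to a Levi subgroup of type $A_2$, and counting exponents in a Jacquet module. Lemma \ref{lem:A} is a special case of the decomposition in \cite{NSS}. The condition $|S|\ne1$ in Theorem \ref{thm:L2} appears in \cite{Lao}, and for $G_2$ in \cite{Ki,Za}. We prove all the statements from these sources that we use.

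Apart from the general theory recalled in Section \ref{sec:back}, we quote three things. From \cite{Go} we take the irreducibility of one representation of $GL_3$. From \cite{GGJ} we take the fact that a certain Langlands quotient is the minimal representation. From \cite{Se18} we take only that our list of poles is complete and that the residues in Section \ref{sec:nonL2} are not square-integrable.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:back} recalls the general theory and constructs the regularized series.
\item Section \ref{sec:series} relates it to $\Eis_E$.
\item Section \ref{sec:local} finds the irreducible quotients of the local degenerate principal series.
\item Sections \ref{sec:L2} and \ref{sec:nonL2} compute the residues. Each ends with its main theorem.
\end{itemize}

\section{Background Theory}\label{sec:back}

\subsection{Notation}
Let $F$ be a number field with adele ring $\A$, and let $E$ be an \'etale cubic $F$-algebra. Let $H$ be the simply connected quasi-split group of type $D_4$ attached to $E$. Fix a pinning, with Borel subgroup $B$ and torus $T$, and a maximal compact subgroup $\KK$ of $H(\A)$ adapted to it. The absolute roots are $\pm e_i\pm e_j$, with simple roots
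\[
\alpha_1=e_1-e_2,\quad \alpha_2=e_2-e_3,\quad \alpha_3=e_3-e_4,\quad \alpha_4=e_3+e_4,
\]
reflections $s_i$ and fundamental weights $\omega_i$. The Galois group permutes $\alpha_1,\alpha_3,\alpha_4$ as it permutes the geometric points of $E$. If $E=F\times K$, we let $\alpha_1$ be the fixed one. Put
\[
\theta=\omega_2=e_1+e_2,\qquad \eta=\theta-\alpha_2=e_1+e_3,\qquad a=s_1s_3s_4,\qquad b=s_2 .
\]
The longest element of the relative Weyl group $W$ is $w_l=(ab)^3=-1$.

Roots are always counted as relative roots, that is, as Galois orbits. We name an orbit by one of its members. When we speak of cones, we identify it with the average of its members. Each root $\gamma$ has a field of definition $F_\gamma$, and the corresponding rank-one group is $SL_2$ over $F_\gamma$.

For a character $\Lambda$ of $T(F)\backslash T(\A)$, let $\Lambda_\gamma=\Lambda\circ\gamma^\vee$, a Hecke character of $F_\gamma$. For a rational character $x$ of $T$ write $\chi[x]=\chi\circ x$. For a Galois-fixed $\lambda\in\mathbb C^4$ write $|\lambda|$ for the associated unramified character. Then
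\[
(\chi[x]\,|\lambda|)_\gamma=(\chi\circ\Nm_{F_\gamma/F})^{\pair{x}{\gamma}}\,|\cdot|^{\pair{\lambda}{\gamma}} .
\]
Let $\Phi_j(\Lambda)=\{\gamma:\Lambda_\gamma=|\cdot|^j\}$, and let $\Phi_j^+(\Lambda)$ be the set of its positive members. Call $\Lambda$ \emph{tame} if $\re\Lambda$ is dominant and $\Phi_0^+(\Lambda)$ consists of mutually orthogonal simple roots. Let $W_0\subset\Stab(\Lambda)$ be the group generated by the reflections in these roots.

Induction is normalized, and all vectors are $\KK$-finite. We identify the spaces $I_B(\Lambda|\lambda|)=\Ind_B^H\Lambda|\lambda|$ by restriction to $\KK$, so that intertwining operators act on fixed finite-dimensional $\KK$-isotypic spaces. The same notation is used over each completion $F_\nu$.

\subsection{Normalized Intertwining Operators}
Let $M(w,\Lambda):I_B(\Lambda)\to I_B(w\Lambda)$ be the standard operator. Let $\alpha$ be simple and $\Lambda_\alpha=\mu|\cdot|^z$ with $\mu$ unitary. The local operator $M(s_\alpha)$ is induced from $SL_2$. Multiplying it by $\varepsilon(z,\mu)L(1+z,\mu)/L(z,\mu)$ gives the normalized operator $N(s_\alpha)=n(z)$. The following facts are standard; for the normalization see \cite{KS}.
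\begin{enumerate}
\item[(N1)] The $N(s_\alpha)$ extend to operators $N(w,\Lambda)$ that satisfy $N(ww',\Lambda)=N(w,w'\Lambda)N(w',\Lambda)$ for all $w,w'$. At almost all places they preserve the normalized spherical vector.
\item[(N2)] The operator $n(z)$ is holomorphic for $\re z>-1$. If $\mu$ has order two, $n(1)$ is invertible.
\item[(N3)] Let $\mu=1$. Then $n(0)=1$, and $n(z)$ multiplies the spherical vector by an entire function without zeros. For $SL_2$, the image of $n(1)$ is the trivial representation, and $n(z)^{-1}$ has a simple pole at $z=1$. Over a $p$-adic field, $\ker n(1)$ is the Steinberg representation $\St$ and $n(2)$ is invertible.
\end{enumerate}
Globally, let $L$ denote the complete Hecke $L$-function of $F_\alpha$. Its functional equation gives
\begin{equation}\label{eq:MN}
M(s_\alpha,\Lambda)=\frac{L(1-z,\mu^{-1})}{L(1+z,\mu)}\,N(s_\alpha,\Lambda).
\end{equation}
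For $\mu$ of finite order, $L(z,\mu)$ is finite and non-zero at every integer, except for simple poles at $0$ and $1$ when $\mu=1$.

\subsection{Langlands Quotients and $R$-groups}\label{sub:LQ}
Let $\Lambda$ be a tame character of $T(F_\nu)$. Let $L$ be the Levi subgroup whose roots are those orthogonal to $\re\Lambda$. Then $\Ind_{B\cap L}^L\Lambda$ is semisimple, and the operators $N(r)$, $r\in\Stab(\Lambda)/W_0$, form a basis of its commuting algebra \cite{KnS,Si}. Each irreducible summand induces a summand of $I_B(\Lambda)$ with a unique irreducible quotient, namely its image under $N(w_l)$. Inequivalent summands give inequivalent quotients \cite[Chs.~IV, XI]{BW}.

In particular, $I_B(\Lambda)$ has a unique irreducible quotient if $\Stab(\Lambda)=W_0$. If moreover $\Lambda=|\lambda|$, this quotient is spherical by (N3), so the spherical vector generates $I_B(|\lambda|)$. The quotient is then also the unique irreducible submodule of $I_B(|{-\lambda}|)$.

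A semisimple quotient of a restricted tensor product of local modules of finite length factors through the product of their maximal semisimple quotients. We use this without comment.

\subsection{Constant Terms}
All our automorphic forms have cuspidal support on $B$. The constant term along $B$ of such a form is a finite sum of terms that transform on the left under $T(\A)$ by $\Lambda\delta_B^{1/2}$ times a polynomial in $\log|t|$. These $\Lambda$ are its \emph{exponents}. We use the following facts \cite[I.3.4, I.4.10, I.4.11, VI.2.1]{MW}.
\begin{enumerate}
\item[(A1)] Such a form is determined by its constant term. A meromorphic family of them is holomorphic wherever its constant term is.
\item[(A2)] The form is square-integrable if the real parts of all its exponents lie in the interior of the cone spanned by the negative roots.
\item[(A3)] Eisenstein series induced from square-integrable automorphic forms on a Levi subgroup are holomorphic on the unitary axis.
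\end{enumerate}
An admissible module of square-integrable forms is semisimple. An irreducible module of forms with exponent $\Lambda$ embeds in $I_B(\Lambda)$, by taking a coefficient of top degree in $\log|t|$.

\subsection{The Regularized Borel Eisenstein Series}
Assume that $\Lambda$ is a character of finite order times $|\lambda_0|$, where $\lambda_0$ is integral on coroots. Put
\[
c_\Lambda(\lambda)=\prod_{\gamma>0}L\big(1+\pair{\lambda}{\gamma},\Lambda_\gamma\big)\prod_{\gamma\in\Phi_1(\Lambda)}\pair{\lambda}{\gamma}.
\]
The $L$-factors have poles at $\lambda=0$ for $\gamma\in\Phi_0^+$ and for $\gamma\in\Phi_{-1}^+$. The latter are cancelled by the negative roots in $\Phi_1$. Hence
\begin{equation}\label{eq:c}
c_\Lambda(\lambda)=u_\Lambda(\lambda)\,\frac{\prod_{\gamma\in\Phi_1^+(\Lambda)}\pair{\lambda}{\gamma}}{\prod_{\gamma\in\Phi_0^+(\Lambda)}\pair{\lambda}{\gamma}},
\end{equation}
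with $u_\Lambda$ holomorphic and non-zero at $0$.

For $\varphi\in I_B(\Lambda)$ let $\Eis_B(\varphi,\Lambda|\lambda|)$ be the Borel Eisenstein series, and put
\[
\EE(\varphi,\Lambda,\lambda)=c_\Lambda(\lambda)\,\Eis_B(\varphi,\Lambda|\lambda|).
\]
By \eqref{eq:MN} we have $c_\Lambda(\lambda)M(w,\Lambda|\lambda|)=c_{w\Lambda}(w\lambda)N(w,\Lambda|\lambda|)$. So the functional equation and the constant term of $\Eis_B$ become
\begin{align}
\EE(\varphi,\Lambda,\lambda)&=\EE\big(N(w,\Lambda|\lambda|)\varphi,\,w\Lambda,\,w\lambda\big),\label{eq:FE}\\
\EE(\varphi,\Lambda,\lambda)_B&=\sum_{w\in W}c_{w\Lambda}(w\lambda)\,N(w,\Lambda|\lambda|)\varphi.\label{eq:CT}
\end{align}

\begin{Prop}\label{prop:reg}
Let $\Lambda$ be tame and let $k=|\Phi_0^+(\Lambda)|$.
\begin{enumerate}
\item $\EE(\varphi,\Lambda,\lambda)$ is holomorphic at $\lambda=0$. Its value there is an intertwining map $\EE_\Lambda$ on $I_B(\Lambda)$, and $\EE_\Lambda\circ N(r)=\EE_\Lambda$ for all $r\in\Stab(\Lambda)$.
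\item Suppose that, whenever at most $k$ roots are removed from $\Phi_1(\Lambda)$, the cone spanned by the rest contains $\re\Lambda$ in its interior. Then the image of $\EE_\Lambda$ is square-integrable.
\item Suppose that $k=0$ or $\Stab(\Lambda)=W_0$. If $\varphi$ is fixed by all $N(r)$, $r\in\Stab(\Lambda)$, and $N(w_l)\varphi\ne0$, then $\EE_\Lambda\varphi\neq0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Since $\re\Lambda$ is dominant, (N2) shows that every $N(w,\Lambda|\lambda|)$ is holomorphic at $0$. Let $\Delta(\lambda)=\prod_{\alpha\in\Phi_0^+(\Lambda)}\pair{\lambda}{\alpha}$. By \eqref{eq:c}, \eqref{eq:CT} and (A1), $\Delta\EE$ is holomorphic at $0$.

Let $\alpha\in\Phi_0^+(\Lambda)$. The reflection $s_\alpha$ fixes $\Lambda$ and changes the sign of $\Delta$. On the hyperplane $\pair{\lambda}{\alpha}=0$ it fixes $\lambda$, and $N(s_\alpha)=1$. So \eqref{eq:FE} gives $\Delta\EE=-\Delta\EE$ on that hyperplane. Thus $\Delta\EE$ is divisible by $\Delta$. The invariance is \eqref{eq:FE} at $\lambda=0$.

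(2) Let $\lambda\to0$ along a generic line. By \eqref{eq:c}, the term of $w$ in \eqref{eq:CT} tends to $0$ unless $w$ keeps at most $k$ roots of $\Phi_1(\Lambda)$ positive. For such a $w$, the hypothesis puts $w\re\Lambda$ in the interior of a cone spanned by negative roots. Now apply (A2).

(3) The exponent $w_l\Lambda$ comes from the terms $w=w_lr$, $r\in\Stab(\Lambda)$. Their coefficients are $u_{w_l\Lambda}(-r\lambda)/\Delta(-r\lambda)$. Translate on the left by $t\in T(\A)$ and expand in $X=\log|t|$. As $\lambda\to0$ along a generic line, the part of degree $k$ in $X$ tends to a non-zero multiple of
\[
\Big(\sum_{r\in\Stab(\Lambda)}\frac{\langle r\lambda,X\rangle^k}{\Delta(r\lambda)}\Big)\,N(w_l)\varphi .
\]
If $k=0$, the sum is $|\Stab(\Lambda)|$. Otherwise $r$ runs over the sign changes of the $k$ coordinates $\pair{\lambda}{\alpha}$. Only the monomial that is odd in each of them survives, and the sum is a non-zero multiple of $\prod_{\alpha\in\Phi_0^+}\langle\alpha,X\rangle$.
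\end{proof}

Parts (1) and (2) hold, with the same proof, for a standard Levi subgroup $L$. In (2) the interior is then taken in the span of the roots of $L$, and square-integrability is modulo the center. We write $\EE^L_\Lambda$ for the resulting map and for the map it induces on $I_B(\Lambda)$.

\begin{Remark}\label{rem:rho}
Let $\Lambda=\omega|\rho_L|$, where $\omega$ is an automorphic character of $L$ and $\rho_L$ is the half-sum of its positive roots. Then $k=0$, and only the longest element $w_L$ of $W_L$ survives in \eqref{eq:CT}. We recover the classical fact that $\EE^L_\Lambda$ is a non-zero multiple of $N(w_L)$, with image $\omega$ on $L$.
\end{Remark}

\begin{Prop}\label{prop:stages}
Let $\Lambda$ be tame, and let $Q=LU_Q$ be a standard parabolic subgroup. Suppose that $\Lambda'=w\Lambda$ is tame for $L$. Put
\[
d=\#\{\text{roots of $U_Q$ in }\Phi_1(\Lambda')\}-\#\{\text{roots of $U_Q$ in }\Phi_0(\Lambda')\}.
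\]
Let $y$ be orthogonal to the roots of $L$ and positive on those of $U_Q$. Then there is a constant $C\ne0$ such that, for all $\varphi$,
\[
\EE_\Lambda\varphi=C\lim_{t\to0}t^d\,\Eis_Q(\Psi_t,ty),\qquad \Psi_t=\EE^L_{\Lambda'}N\big(w,\Lambda|tw^{-1}y|\big)\varphi .
\]
\end{Prop}

\begin{proof}
Write $c_{\Lambda'}=c^Lc^U$, where $c^L$ collects the factors from the roots of $L$. By \eqref{eq:FE},
\[
\EE(\varphi,\Lambda,w^{-1}\lambda)=c^U(\lambda)\cdot c^L(\lambda)\,\Eis_B\big(N(w)\varphi,\Lambda'|\lambda|\big).
\]
Near $\lambda=ty$ with $t\gg0$, summation in stages expresses $c^L\Eis_B(\varphi',\Lambda'|\lambda|)$ as the convergent series along $Q$ induced from the regularized series of $L$. This is holomorphic there, by Proposition \ref{prop:reg}(1) for $L$. So $c^L\Eis_B$ restricts to a meromorphic function on the line $\lambda=ty$, equal to $\Eis_Q(\EE^L_{\Lambda'}\varphi',ty)$. As in \eqref{eq:c}, $c^U(ty)$ has order exactly $d$ at $t=0$. Let $t\to0$.
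\end{proof}

\begin{Cor}\label{cor:ss}
If $d=0$ and $\Lambda'$ satisfies the hypothesis of Proposition \ref{prop:reg}(2) for $L$, then the image of $\EE_\Lambda$ is semisimple.
\end{Cor}

\begin{proof}
By (A3) we have $\EE_\Lambda\varphi=C\,\Eis_Q(\Psi_0,0)$. So $\EE_\Lambda$ factors through a submodule of a unitarily induced representation.
\end{proof}

\section{The Eisenstein Series Associated to the Heisenberg Parabolic Subgroup}\label{sec:series}

Let $P=MU$ be the standard parabolic subgroup whose Levi subgroup has simple roots $\alpha_1,\alpha_3,\alpha_4$. The determinant of $M$ is $\theta$, and $\rho_M=(\half,-\half,1,0)$. For $\chi$ of finite order let
\[
I(\chi,s)=\Ind_P^H\chi[\theta]\,|s\theta|,
\]
and let $\Eis_E(\chi,f,s)$ be the associated Eisenstein series. We regard $I(\chi,s)$ as the image of
\[
N(a):I_B(\chi[\theta]\,|s\theta+\rho_M|)\longrightarrow I_B(\chi[\theta]\,|s\theta-\rho_M|).
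\]
At a pole $s_0$, let $\Res(s_0,\chi,E)$ be the space of leading Laurent coefficients.

Let $\chi_E$ be trivial if $E=F^3$, and the quadratic character $\chi_K$ if $E=F\times K$ with $K$ a field. If $E$ is a cyclic cubic field, let it be either of the two associated cubic characters. By \cite[Theorem 4.1]{Se18}, there are no poles with $\re s_0>0$ other than the following:
\begin{itemize}
\item $s_0=\frac52$ and $\chi=1$;
\item $s_0=\frac32$ and $\chi=\chi_E$;
\item $s_0=\frac32$, $\chi=1$ and $E=F\times K$ with $K$ a field;
\item $s_0=\half$ and $\chi^2=1$.
\end{itemize}

In each case we define a tame character $\Lambda$ and a map $p:I_B(\Lambda)\to I(\chi,s_0)$:
\[
\begin{array}{lll}
s_0=\frac52: & \Lambda=|(3,2,1,0)|, & p=N(a),\\[2pt]
s_0=\frac32: & \Lambda=\chi[\theta]\,|(2,1,1,0)|, & p=N(a),\\[2pt]
s_0=\half: & \Lambda=\chi[\eta]\,|\theta|, & p=N(ab).
\end{array}
\]
The character $\Lambda'=\chi[\theta]\,|s_0\theta+\rho_M|$ equals $\Lambda$ in the first two cases, so $p$ is onto there. In the third case $\Lambda'=\chi[\theta]\,|\eta|=b\Lambda$.

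Let $m$ be the number of field factors $E_i$ of $E$ with $\chi\circ\Nm_{E_i/F}=1$. For a Galois-stable $J\subset\{1,3,4\}$ put $s_J=\prod_{i\in J}s_i$, and let
\[
R=\{s_J:|J|\text{ is even}\}.
\]
This group has order $1$, $2$ or $4$ when $E$ has $1$, $2$ or $3$ field factors respectively. The definitions of $m$ and $R$, and the next lemma, apply both over $F$ and over each $F_\nu$.

\begin{Lem}\label{lem:stab}
If $s_0=\half$ and $m=0$, then $W_0=1$ and $\Stab(\Lambda)=R$. In all other cases $\Stab(\Lambda)=W_0$.
\end{Lem}

\begin{proof}
Let $s_0=\half$. The stabilizer of $\theta$ consists of the $s_J$, and $\Lambda_{\alpha_i}=\chi\circ\Nm$ for $i=1,3,4$. We have $s_J\eta=\eta-\sum_{i\in J}\alpha_i$ and $\alpha_i=2\omega_i-\theta$, so $s_J\Lambda=\chi[\theta]^{|J|}\Lambda$. Thus the stabilizer is $W_M=W_0$ if $\chi=1$, and is $R$ otherwise. If $\chi\neq1$ and $m>0$, then $E=F\times K$ and $\chi=\chi_K$, so $R=\{1,s_3s_4\}=W_0$.

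For $s_0=\frac52$ the stabilizer is trivial. For $s_0=\frac32$ it lies in $\{1,b\}$, and $b\in W_0$ if $\chi=1$. If $\chi\ne1$, then $b\Lambda=\chi[\alpha_2]^{-1}\Lambda\neq\Lambda$. Indeed, $\chi[\alpha_2]$ is non-trivial on $\alpha_2^\vee$ for cubic $\chi$, and on $\alpha_1^\vee$ for $\chi=\chi_K$.
\end{proof}

\begin{Prop}\label{prop:res}
Let $d=2$ if $s_0=\frac32$ and $E=F^3$, and let $d=1$ in the other cases. If $p$ is onto, then $\Eis_E$ has a pole of order at most $d$ at $s_0$, and there is $C\neq0$ with
\[
\EE_\Lambda\varphi=C\,\big[(s-s_0)^d\,\Eis_E(\chi,p\varphi,s)\big]_{s=s_0}.
\]
So if also $\EE_\Lambda\ne0$, then $\Res(s_0,\chi,E)$ is the image of $\EE_\Lambda$.
\end{Prop}

\begin{proof}
Apply Proposition \ref{prop:stages} with $Q=P$ and $y=\theta$. The absolute roots of $U$ are $\theta$ and $\gamma_J=\alpha_2+\sum_{i\in J}\alpha_i$, for all $J\subset\{1,3,4\}$. We have
\[
\Lambda'_\theta=\chi^2|\cdot|^{2s_0},\qquad \Lambda'_{\gamma_J}=(\chi\circ\Nm)\,|\cdot|^{s_0-3/2+|J|}.
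\]
For $s_0=\half$ the count gives $d=(m+1)-m$. For $s_0=\frac52$ it gives $d=1$. For $s_0=\frac32$ it gives $m-1$ if $\chi=1$, and $m$ otherwise. These are the stated values.

By Remark \ref{rem:rho}, $\Psi_t$ is a non-zero constant times $p_t\varphi\in I(\chi,s_0+t)$, where $p_t$ is holomorphic and $p_0=p$. On each $\KK$-isotypic space, $p_t$ has a holomorphic right inverse near $0$. So every holomorphic section has the form $p_t\varphi_t$ with $\varphi_t$ holomorphic, and the claims follow.
\end{proof}

We also need six elements $w_j$ of $W$. Put $s=\half+\epsilon$ and start from $\chi[\theta]\,|s\theta-\rho_M|$, whose real part at $\epsilon=0$ is $\alpha_2$. The step from $N(w_{j-1})$ to $N(w_j)$ is a rank-one operator, or a product of commuting ones, at the character $\mu_j|\cdot|^{z_j}$ given below.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\\hline
w_j&1&b&ab&bab&abab&babab\\
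w_j\alpha_2&\alpha_2&-\alpha_2&-\eta&-\theta&-\theta&-\eta\\
z_j&&2+\epsilon&1+\epsilon&1+2\epsilon&\epsilon&-1+\epsilon\\
\mu_j&&\chi&\chi\circ\Nm&1&\chi\circ\Nm&\chi
\end{array}
\end{equation}
When $E$ is a field, the $w_j$ are the shortest representatives of $W/W_M$.

\section{Local Degenerate Principal Series}\label{sec:local}

In this section we work over $F_\nu$ and drop $\nu$ from the notation. Call the place \emph{exceptional} if $E$ is a field and $\chi=1$. Such a place is non-Archimedean.

\begin{Thm}\label{thm:local}
\begin{enumerate}
\item For $s_0=\frac32$ or $\frac52$, the module $I_B(\Lambda)$ has a unique irreducible quotient. Hence so does $I(\chi,s_0)$.
\item Let $s_0=\half$. Then $I_B(\Lambda)=\bigoplus_\kappa I_\kappa$, where $N(r)$ acts on $I_\kappa$ by $\kappa(r)$ for $r\in R$. Here $\kappa$ runs over all characters of $R$ if $m=0$, and only $\kappa=1$ occurs if $m>0$. Each $I_\kappa$ has a unique irreducible quotient $\pi_\kappa=N(w_l)I_\kappa$, and these are pairwise inequivalent.
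\item At a non-exceptional place, $p$ is onto and the maximal semisimple quotient of $I(\chi,\half)$ is $\bigoplus_\kappa\pi_\kappa$.
\item At an exceptional place, the maximal semisimple quotient of $I(1,\half)$ is $\pi_1\oplus\pi_{-2}$. Here $\pi_{-2}$ is the Langlands quotient of the representation induced from $\St\otimes|\half(\theta+\eta)|$ on the Levi subgroup with simple root $\alpha_2$.
\end{enumerate}
\end{Thm}

Parts (1) and (2) follow from Lemma \ref{lem:stab} and Section \ref{sub:LQ}. We turn to (3) and (4).

\subsection{Non-exceptional Places}

\begin{Lem}\label{lem:SL3}
Suppose that $\alpha_1$ is defined over $F$, and let $\{\alpha,\beta\}=\{\alpha_1,\alpha_2\}$. Let $\lambda$ be real, with $\pair{\lambda}{\alpha}=1$ and $\pair{\lambda}{\beta}=-1$. Then
\[
N(s_\alpha)N(s_\beta)\,I_B(|s_\beta\lambda|)=N(s_\alpha)\,I_B(|\lambda|).
\]
\end{Lem}

\begin{proof}
Induction is exact, so we may work in the Levi subgroup with simple roots $\alpha_1,\alpha_2$. On its derived group $SL_3$, the right side is the restriction of a degenerate principal series $|\det_{GL_2}|^{\pm1/2}\times1$ of $GL_3$. That representation is irreducible over every local field \cite{Go}. It is not isomorphic to a non-trivial twist of itself, so it stays irreducible on $SL_3$. The left side is a submodule, and it contains the spherical vector by (N3).
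\end{proof}

If $\chi\ne1$, then $N(b)$ is invertible on $I_B(\Lambda)$ by (N2), so $p$ is onto. If $\chi=1$ and $E$ is not a field, renumber so that $\alpha_1$ is defined over $F$. Lemma \ref{lem:SL3} with $\lambda=\eta$ and $\alpha=\alpha_1$ shows that $N(a)N(b)$ and $N(a)$ have the same image. So again $p$ is onto.

Since $N(w_l)=N(w_4)\,p$, every $\pi_\kappa$ is a quotient of $I(\chi,\half)$. This proves (3).

\subsection{The Trivial Character}
Let $\chi=1$, with $E$ arbitrary for the moment. Let $A(\epsilon)$ be the composite of steps $3$, $4$ and $5$ in \eqref{eq:table}, so that $N(w_5)=A(\epsilon)N(w_2)$.

\begin{Lem}\label{lem:A}
$A(\epsilon)$ is holomorphic at $0$. Its value $A$ is diagonalizable on $I_B(|{-\eta}|)$, with eigenspaces $X_1$ and $X_{-2}$ for the eigenvalues $1$ and $-2$. We have $X_{-2}=\ker N(b)$. The space $X_1$ contains the spherical vector and embeds in $I_B(|{-\theta}|)$.
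\end{Lem}

\begin{proof}
Write $n(z)$ for $N(b)$. By (N1) and (N3),
\[
A(\epsilon)=n(1-\epsilon)^{-1}\,\big(1+O(\epsilon)\big)\,n(1+2\epsilon),\qquad n(1-\epsilon)^{-1}=O(\epsilon^{-1}).
\]
This is bounded, because $n(1+2\epsilon)=n(1-\epsilon)+O(\epsilon)$. Multiplying on the left by $n(1-\epsilon)$ and letting $\epsilon\to0$ gives $n(1)A=n(1)$. If $n(1)v=0$, then $n(1+2\epsilon)v=-2\,n(1-\epsilon)v+O(\epsilon^2)$ and both sides are $O(\epsilon)$. So $Av=-2v$.

Hence $(A+2)(A-1)=0$ and $X_{-2}=\ker n(1)$. The map $n(1)$ embeds $X_1$ in $I_B(|{-\theta}|)$. The spherical vector is an eigenvector of $A$ that $n(1)$ does not kill, so it lies in $X_1$.
\end{proof}

Put $Y=N(w_2)\,I(1,\half)\subset I_B(|{-\eta}|)$.

\begin{Lem}\label{lem:Y}
If $E$ is not a field, then $Y\subset X_1$ and $\pi_1$ is a quotient of $Y$. If $E$ is a field, then $\pi_1$ and $\pi_{-2}$ are the unique irreducible submodules of $X_1$ and $X_{-2}$ respectively, and $Y$ contains both.
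\end{Lem}

\begin{proof}
If $E$ is not a field, $Y$ is a non-zero quotient of $I_B(|\theta|)$ by Theorem \ref{thm:local}(3). So it is generated by its spherical vector and has the quotient $\pi_1$.

Let $E$ be a field. The unique irreducible submodule of $I_B(|{-\theta}|)$, and hence of $X_1$, is $\pi_1$. The module $X_{-2}$ is induced from $\St\otimes|{-\half}(\theta+\eta)|$. Since $w_l=-1$, its unique irreducible submodule is $\pi_{-2}$.

Now count the character $|{-\eta}|$ in Jacquet modules along $B$, using the geometric lemma. It occurs twice in $I_B(|{-\eta}|)$, since the stabilizer of $\eta$ has order two. It also occurs twice in $I(1,\half)$, whose characters are the $|w_j\alpha_2|$.

In $N(w_2)=N(a)N(b)$, the factor $N(b)$ is invertible by (N3). The kernel of $N(a)$ on $I_B(|{-\alpha_2}|)$ is $\Ind_P^H\St\otimes|{-\half}\theta|$. Its characters are the $|{-w_j\alpha_2}|$, and by \eqref{eq:table} none of them is $|{-\eta}|$. So $|{-\eta}|$ occurs twice in $Y$, and not at all in $I_B(|{-\eta}|)/Y$. By Frobenius reciprocity, every irreducible submodule of $I_B(|{-\eta}|)$ lies in $Y$.
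\end{proof}

At an exceptional place we have $Y\subset N(a)I_B(|{-\alpha_2}|)=I(1,-\half)\subset I_B(|{-\eta}|)$. So the maximal semisimple submodule of $I(1,-\half)$ is $\pi_1\oplus\pi_{-2}$. Each summand is both the Langlands quotient of a standard module and the irreducible submodule of its contragredient, and is therefore self-contragredient. Dualizing proves (4), and completes the proof of Theorem \ref{thm:local}.

\section{Square-Integrable Residues}\label{sec:L2}

We return to the number field $F$.

\subsection{$s_0=\frac52$}
Here $\Lambda=|\rho_H|$. By Proposition \ref{prop:res} and Remark \ref{rem:rho}, the residue is the trivial representation.

\subsection{$s_0=\frac32$ and $\chi=\chi_E$}
We check the hypothesis of Proposition \ref{prop:reg}(2). For $i=1,3,4$, the set $\Phi_1(\Lambda)$ contains $\alpha_i$, and it contains $\alpha_i+\alpha_2$ when $\chi\circ\Nm_{F_{\alpha_i}/F}=1$. It has no other members. Whenever $x_1+x_3+x_4=3$, we have
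\[
\re\Lambda=\sum_{i=1,3,4}\big(x_i(\alpha_i+\alpha_2)+(2-x_i)\alpha_i\big).
\]
\begin{itemize}
\item If $E$ is a field, then $k=0$. Take $x=(1,1,1)$.
\item If $E=F\times K$ with $K$ a field, then $k=0$. Take $x=(0,\frac32,\frac32)$.
\item If $E=F^3$, then $k=1$. By symmetry we may assume that the removed root is $\alpha_1+\alpha_2$ or $\alpha_1$. Take $x=(0,\frac32,\frac32)$ or $x=(2,\half,\half)$ respectively.
\end{itemize}
In each case $\re\Lambda$ is a combination with positive coefficients of a spanning set of the permitted roots. So the image of $\EE_\Lambda$ is square-integrable. It is non-zero by Proposition \ref{prop:reg}(3) and Lemma \ref{lem:stab}.

By Proposition \ref{prop:res} and Theorem \ref{thm:local}(1), the residue is the product of the unique irreducible quotients of the $I_\nu(\chi_{E,\nu},\frac32)$. This product is the minimal representation $\Pi_E$ \cite[Proposition 4.3]{GGJ}.

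\subsection{$s_0=\frac12$, $E$ is not a Field and $m=0$}\label{sub:parity}
No place is exceptional, so $p$ is onto. We have $k=0$ and $\Lambda_{\gamma_J}=(\chi\circ\Nm)^{|J|-1}|\cdot|$. So $\Phi_1(\Lambda)$ consists of the $\gamma_J$ with $|J|$ odd. These four absolute roots are linearly independent and have sum $2\theta$. By Proposition \ref{prop:reg}(2), the image of $\EE_\Lambda$ is square-integrable, and hence semisimple.

Write $I_B(\Lambda)=\bigoplus_\kappa I_\kappa$ with $I_\kappa=\bigotimes_\nu I_{\kappa_\nu}$, where almost all $\kappa_\nu$ are trivial. An element $r$ of $R=\Stab(\Lambda)$ acts on $I_\kappa$ by $\prod_\nu\kappa_\nu(r)$. By Proposition \ref{prop:reg}(1), $\EE_\Lambda$ kills $I_\kappa$ unless
\begin{equation}\label{eq:parity}
\prod_\nu\kappa_\nu(r)=1\qquad\text{for all }r\in R .
\end{equation}
If \eqref{eq:parity} holds, then $\EE_\Lambda I_\kappa\ne0$ by Proposition \ref{prop:reg}(3). Being semisimple, $\EE_\Lambda I_\kappa$ is then $\bigotimes_\nu\pi_{\kappa_\nu}$. So the residue is the direct sum of the $\bigotimes_\nu\pi_{\kappa_\nu}$ that satisfy \eqref{eq:parity}.

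\subsection{$s_0=\frac12$ and $E$ is a Field}
Here there may be exceptional places, so we use the constant term directly. By \eqref{eq:MN} and \eqref{eq:table}, it equals $\sum_{j=0}^5l_1\cdots l_j\,N(w_j)f$, where
\begin{gather*}
l_1=\frac{L(-1-\epsilon,\chi)}{L(3+\epsilon,\chi)},\qquad
l_2=\frac{L_E(-\epsilon,\chi\circ\Nm)}{L_E(2+\epsilon,\chi\circ\Nm)},\qquad
l_3=\frac{L(-2\epsilon,1)}{L(2+2\epsilon,1)},\\
l_4=\frac{L_E(1-\epsilon,\chi\circ\Nm)}{L_E(1+\epsilon,\chi\circ\Nm)},\qquad
l_5=\frac{L(2-\epsilon,\chi)}{L(\epsilon,\chi)} .
\end{gather*}
All the $N(w_j)$ are holomorphic at $\epsilon=0$. This follows from (N2), except for $j=5$ at places with $\chi_\nu=1$, where it follows from Lemma \ref{lem:A}.

Only terms with $j\ge2$ have poles, and their exponents have real part $-\eta$ or $-\theta$. So the residue $V$ is square-integrable by (A2). By Theorem \ref{thm:local}, $V$ is a multiplicity-free sum of products $\bigotimes_\nu\pi_\nu$ of irreducible quotients of the $I_\nu(\chi_\nu,\half)$. It remains to decide which products occur.

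\subsubsection*{The case $\chi\ne1$}
Since $[E:F]$ is odd, $\chi\circ\Nm\ne1$. So $l_3$ has a simple pole, and the other $l_j$ are finite and non-zero at $\epsilon=0$. Among $j=3,4,5$, only $j=5$ has real exponent $-\eta$. Hence $V$ maps onto $N(w_5)I(\chi,\half)$.

Every irreducible quotient of $I_\nu(\chi_\nu,\half)$ is a subquotient of $N(w_5)I_\nu(\chi_\nu,\half)$. At a non-exceptional place this holds because $N(b)N(w_5)\,p=N(w_l)$. At an exceptional place it holds because $N(w_5)I_\nu=AY\supset\pi_1\oplus\pi_{-2}$. So all products occur in $V$.

\subsubsection*{The case $\chi=1$}
The products are
\[
\pi_S=\bigotimes_{\nu\in S}\pi_{-2,\nu}\otimes\bigotimes_{\nu\notin S}\pi_{1,\nu},
\]
where $S$ is a finite set of places at which $E_\nu$ is a field. Now $l_2$ and $l_3$ have simple poles. As $\epsilon\to0$,
\[
l_4\to-1,\qquad l_3l_4l_5\to(-\half)(-1)=\half .
\]
Since $N(a)=1$ at $z=0$, the double poles of the terms $j=3$ and $j=4$ cancel. The pole is therefore at most simple. Let $A=\bigotimes_\nu A_\nu$. The part of the constant term of the residue with exponent $|{-\eta}|$ is a non-zero multiple of
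\begin{equation}\label{eq:eta}
(1+\half A)\,N(w_2)f .
\end{equation}
By Lemmas \ref{lem:A} and \ref{lem:Y}, $A$ acts by $(-2)^{|S|}$ on every copy of $\pi_S$ in $I_B(|{-\eta}|)$. It acts by the same scalar on a submodule of $\bigotimes_\nu Y_\nu$ that has $\pi_S$ as a quotient.

If $|S|\ne1$, then $1+\half(-2)^{|S|}\ne0$. So $\pi_S$ is a subquotient of the image of \eqref{eq:eta}, and it occurs in $V$.

Suppose that $|S|=1$ and $\pi_S\subset V$. Then $\pi_S$ does not embed in $I_B(|{-\theta}|)$, whose only irreducible submodule is $\pi_\emptyset$. So its only exponent is $|{-\eta}|$, and it embeds in the image of $1+\half A$. But every copy of $\pi_S$ lies in the kernel of $1+\half A$. As $A$ is diagonalizable, this kernel meets the image trivially, which is a contradiction.

\subsection{Summary}
For $E=F\times K$ with $K$ a field we have $R=\{1,s_3s_4\}$, and for $E=F^3$ we have $R\cong(\mathbb Z/2)^2$. Writing out \eqref{eq:parity} in these two cases, we obtain the first main theorem.

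\begin{Thm}\label{thm:L2}
The square-integrable residues with $\re s_0>0$ are the following.
\begin{enumerate}
\item $\Res(\frac52,1,E)$ is the trivial representation.
\item If $\chi_E$ is defined, $\Res(\frac32,\chi_E,E)$ is the minimal representation $\Pi_E$.
\item If $E$ is a field, $\Res(\half,1,E)=\bigoplus_{|S|\ne1}\pi_S$.
\item Let $\chi$ be quadratic, with $\chi\circ\Nm_{E_i/F}\ne1$ for every field factor $E_i$ of $E$. Consider the products $\bigotimes_\nu\pi_\nu$ of irreducible quotients of the $I_\nu(\chi_\nu,\half)$, with $\pi_\nu=\pi_{1,\nu}$ for almost all $\nu$. Then $\Res(\half,\chi,E)$ is the multiplicity-free sum of the products that satisfy the following condition.
\begin{itemize}
\item If $E$ is a field, there is no condition.
\item If $E=F\times K$ with $K$ a field, write $\pi_\nu=\pi_{\kappa_\nu}$. The number of places with $\kappa_\nu(s_3s_4)=-1$ is even.
\item If $E=F^3$, let $n_1,n_2,n_3$ be the numbers of places at which $\pi_\nu=\pi_\kappa$, for the three non-trivial characters $\kappa$ of $R$. Then $n_1\equiv n_2\equiv n_3\pmod2$.
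\end{itemize}
\end{enumerate}
\end{Thm}

\begin{Remark}\label{rem:correction}
In \cite{Se19}, $\pi_\kappa$ is labelled by $(\kappa(s_1s_3),\kappa(s_1s_4))$ when $E_\nu$ is split, and by $\kappa(s_3s_4)$ when $E_\nu$ has two factors. The condition for $F\times K$ says that the set $S^*$ of that paper has even size, once the repeated index $(-1,1)$ in its definition is read as $(1,-1)$.

For $E=F^3$, the arXiv version states the condition $n_1n_2\equiv n_1n_3\equiv n_2n_3\pmod 2$. This also admits the triples with exactly one odd entry, such as $(1,0,0)$. In that case some $r\in R$ acts on $I_\kappa$ by $-1$, and the functional equation forces $\EE_\Lambda I_\kappa=0$. No relabelling removes the discrepancy: once the other components are fixed, exactly one of the four quotients at a place with $\chi_\nu\neq1$ occurs. The correct condition does appear in a commented-out passage of the source file of \cite{Se19}.
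\end{Remark}

\section{Non-Square-Integrable Residues}\label{sec:nonL2}

In the remaining cases $E=F\times K$, where $K$ is a quadratic \'etale algebra. No place is exceptional, so $p$ is onto. Also $\EE_\Lambda\ne0$, by Proposition \ref{prop:reg}(3) and Lemma \ref{lem:stab}. So the residue is the image of $\EE_\Lambda$, which we now compute along a second line.

\subsection{$s_0=\frac12$ and $m>0$}
We have $m>0$ at every place too. So $I_B(\Lambda)$ has the unique irreducible quotient $\bigotimes_\nu\pi_{1,\nu}$. The residue equals this quotient once we know that it is semisimple, and for this we apply Corollary \ref{cor:ss}.

\subsubsection*{The case $\chi=1$}
Let $L$ have simple roots $\alpha_1,\alpha_2$, and take $\Lambda'=s_3s_4b\Lambda=|e_1-e_3|=|\rho_L|$. For $L$ we have $k=0$ and $\Phi_1=\{\alpha_1,\alpha_2\}$, and $\rho_L=\alpha_1+\alpha_2$. The absolute roots of $U_Q$ form three triples:
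\[
(e_1+e_2,\ e_1+e_3,\ e_2+e_3),\qquad (e_1\pm e_4,\ e_2\pm e_4,\ e_3\pm e_4).
\]
On each triple $\rho_L$ takes the values $1,0,-1$. So $d=0$, whether or not $K$ is split.

\subsubsection*{The case $\chi=\chi_K\neq1$}
Let $L$ have simple roots $\alpha_2,\alpha_3,\alpha_4$, and take $\Lambda'=s_1b\Lambda=\chi[\theta]\,|e_2+e_3|$. For $L$ we have $k=0$, because $\Lambda'_{\alpha_2}=\chi$. Since $\chi\circ\Nm_{K/F}=1$, the set $\Phi_1$ for $L$ consists of the two orbits $e_2\pm e_4$ and $e_3\pm e_4$. Their averages $e_2$ and $e_3$ have sum $\re\Lambda'$. Among the roots $e_1\pm e_j$ of $U_Q$, only $e_1+e_2$ lies in $\Phi_1$, and only the orbit $e_1\pm e_4$ lies in $\Phi_0$. So $d=0$.

\subsection{$s_0=\frac32$, $\chi=1$ and $K$ is a Field}
Let $L$ again have simple roots $\alpha_2,\alpha_3,\alpha_4$, and put $I_Q(z)=\Ind_Q^H|ze_1|$. Take
\[
\Lambda'=s_1\Lambda=|(1,2,1,0)|=|e_1+\rho_L|,\qquad y=e_1 .
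\]
Among the roots of $U_Q$, only the orbit $e_1\pm e_4$ lies in $\Phi_1$, and only $e_1-e_3$ lies in $\Phi_0$. So $d=0$.

By Remark \ref{rem:rho}, the section $\Psi_t$ of Proposition \ref{prop:stages} is a non-zero multiple of $N(w_L)N(s_1)\varphi\in I_Q(1+t)$. The operator $N(w_L)$ factors through $N(s_2)$. So Lemma \ref{lem:SL3}, with $\lambda=(1,2,1,0)$ and $\alpha=\alpha_2$, shows that $\varphi\mapsto\Psi_0$ is onto $I_Q(1)$. As in the proof of Proposition \ref{prop:res}, it follows that $\Eis_Q$ is holomorphic on $I_Q(z)$ at $z=1$, and that its image there is the residue.

This map is injective. Its constant term has exponents among the $w(1,-2,-1,0)$, where $w$ keeps the positive roots of $L$ positive. For $w\ne1$ we have $w^{-1}e_1\in\{-e_1,e_2,e_3\}$, so the first coordinate of the exponent is negative. Hence the part of the constant term with exponent $(1,-2,-1,0)$ is the section itself.

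\subsection{Summary}
We have proved the second main theorem.

\begin{Thm}\label{thm:nonL2}
The non-square-integrable residues with $\re s_0>0$ occur for $E=F\times K$, and are the following.
\begin{enumerate}
\item If $K$ is a field, $\Res(\frac32,1,E)\cong I_Q(1)$, where the Levi subgroup of $Q$ has simple roots $\alpha_2,\alpha_3,\alpha_4$.
\item If $K$ is a field or split, $\Res(\half,1,E)\cong\bigotimes_\nu\pi_{1,\nu}$.
\item If $K$ is a field, $\Res(\half,\chi_K,E)\cong\bigotimes_\nu\pi_{1,\nu}$.
\end{enumerate}
In (2) and (3), $\pi_{1,\nu}$ is the unique irreducible quotient of $I_\nu(\chi_\nu,\half)$.
\end{Thm}

\begin{thebibliography}{GGJ}

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[GGJ]{GGJ} W. T. Gan, N. Gurevich and D. Jiang, \emph{Cubic unipotent Arthur parameters and multiplicities of square integrable automorphic forms}, Invent. Math. 149 (2002).

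\bibitem[Go]{Go} D. Gourevitch, \emph{Composition series for degenerate principal series of $GL(n)$}, C. R. Math. Acad. Sci. Soc. R. Can. 39 (2017); arXiv:1510.05255.

\bibitem[GS15]{GS15} N. Gurevich and A. Segal, \emph{The Rankin--Selberg integral with a non-unique model for the standard $L$-function of $G_2$}, J. Inst. Math. Jussieu 14 (2015), 149--184.

\bibitem[GS19]{GS19} N. Gurevich and A. Segal, \emph{Poles of the standard $L$-function of $G_2$ and the Rallis--Schiffmann lift}, Canad. J. Math. 71 (2019); arXiv:1606.09069.

\bibitem[HS]{HS} H. Halawi and A. Segal, \emph{Poles, residues and Siegel--Weil identities of degenerate Eisenstein series on split exceptional groups of type $E_n$}, arXiv:2312.01686.

\bibitem[He24]{He24} D. G. Hegde, \emph{Poles of unramified degenerate Eisenstein series}, arXiv:2401.13093.

\bibitem[He26]{He26} D. G. Hegde, \emph{A simple construction of the automorphic residual spectrum}, arXiv:2608.19129.

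\bibitem[Ja]{Ja} H. Jacquet, \emph{On the residual spectrum of $GL(n)$}, in Lie group representations II, Lecture Notes in Math. 1041, Springer, 1984.

\bibitem[KS]{KS} C. D. Keys and F. Shahidi, \emph{Artin $L$-functions and normalization of intertwining operators}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem[Ki]{Ki} H. Kim, \emph{The residual spectrum of $G_2$}, Canad. J. Math. 48 (1996).

\bibitem[KnS]{KnS} A. W. Knapp and E. M. Stein, \emph{Intertwining operators for semisimple groups II}, Invent. Math. 60 (1980).

\bibitem[LL]{LL} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $SL(2)$}, Canad. J. Math. 31 (1979).

\bibitem[Lao]{Lao} J. F. Lao, \emph{Residual spectrum of quasi-split $Spin(8)$ defined by a cubic extension}, as cited in \cite{Se19}.

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

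\bibitem[NSS]{NSS} T. Nam, A. Segal and L. Silberman, \emph{Singularities of intertwining operators and decompositions of principal series representations}, arXiv:1811.00803.

\bibitem[Se17]{Se17} A. Segal, \emph{A family of new-way integrals for the standard $L$-function of cuspidal representations of the exceptional group of type $G_2$}, Int. Math. Res. Not. (2017), 2014--2099.

\bibitem[Se18]{Se18} A. Segal, \emph{The degenerate Eisenstein series attached to the Heisenberg parabolic subgroups of quasi-split forms of $Spin_8$}, Trans. Amer. Math. Soc. 370 (2018), 5983--6039.

\bibitem[Se19]{Se19} A. Segal, \emph{The degenerate residual spectrum of quasi-split forms of $Spin_8$ associated to the Heisenberg parabolic subgroup}, Trans. Amer. Math. Soc. 372 (2019), 6703--6754; arXiv:1804.08849.

\bibitem[Si]{Si} A. J. Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic groups}, Proc. Amer. Math. Soc. 68 (1978); correction, 76 (1979).

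\bibitem[Za]{Za} S. \v{Z}ampera, \emph{The residual spectrum of the group of type $G_2$}, J. Math. Pures Appl. 76 (1997).

\end{thebibliography}

\end{document}
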